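\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\di}{div}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\fone}{f^{(1,1)}}
\newcommand{\gone}{g^{(1,1)}}

\begin{document}
\title[The Du--Yau invariants of rational singularities]
{The Du--Yau invariants of rational surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

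\begin{abstract}
The invariants $\fone$ and $\gone$ of Du and Yau count the $2$-forms near a
surface singularity modulo wedge products of $1$-forms. We determine them for
every rational singularity. Both are equal to $1+K_XC$, where $C$ is a cycle on
the minimal resolution $X$ which is found by a finite algorithm and lies between
the reduced exceptional divisor and the fundamental cycle. Consequently they are
at most $e-1$, where $e$ is the multiplicity, and they are equal to $1$ only for
rational double points.

We obtain closed formulas when the singularity is weighted homogeneous, and when
the fundamental cycle is almost reduced or has coefficients at most $2$. An
example shows that in general the invariants are not determined by the
resolution graph.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We begin with the invariants in the title. Let $(V,o)$ be a singular germ of a
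normal complex surface, with local ring $(A,\m)$ and multiplicity $e$. Let
$\pi\colon X\to V$ be its minimal resolution, $E$ the reduced exceptional
divisor, and $U=X\setminus E$. Sections are always understood as germs along
$E$. For a module $D$ of $1$-forms, $D\wedge D$ denotes the span of the forms
$\alpha\wedge\beta$ with $\alpha,\beta\in D$.

\begin{defn}[cf.\ \cite{DY}, \cite{DLY}]\label{d:inv}
The \emph{Du--Yau invariants} of $(V,o)$ are
\begin{align*}
\fone&=\dim_\C H^0(X,\Omega^2)\big/
   \bigl(H^0(X,\Omega^1)\wedge H^0(X,\Omega^1)\bigr),\\
\gone&=\dim_\C H^0(U,\Omega^2)\big/
   \bigl(H^0(U,\Omega^1)\wedge H^0(U,\Omega^1)\bigr).
\end{align*}
\end{defn}

These numbers vanish at a smooth point. Du and Yau \cite{DY} introduced them for
the complex Plateau problem, where they serve to detect singular points of a
surface from its boundary. They are difficult to compute, because they measure
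the cokernel of a multiplication map and are not given as the cohomology of a
sheaf on $X$.

Du and Gao \cite{DG} proved that both invariants are positive for rational
singularities, as Yau had conjectured. Exact values have been sought one family
at a time, by calculations in local coordinates. The value $1$ is reported for
rational double points and cyclic quotient singularities in \cite{DLY}, and for
rational triple points in \cite{DG}. This leaves open the problem of determining
the invariants of an arbitrary rational singularity, and in particular of
deciding whether they always equal $1$. We solve this problem here. Our answer
agrees with the reported value for rational double points, but it corrects that
value for the other cyclic quotients and for triple points. Example \ref{ex:cone}
confirms the discrepancy by an elementary count.

The paper is arranged as follows. Section 2 collects facts on cycles and vector
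bundles. In Section 3 we represent the span of the wedge products by a cycle $C$,
which is obtained from $\Omega^1_X(\log E)(-E)$ by successive elementary
modifications. In Section 4 we prove that these modifications always follow
Laufer's algorithm for the fundamental cycle $Z$, although they may stop before
$Z$ is reached. This yields our main result.

\begin{thm}[cf.\ Theorems \ref{t:rep} and \ref{t:main}]\label{Main1}
Assume that $(V,o)$ is rational. Put $D=H^0(U,\Omega^1)$ and
$\omega=H^0(U,\Omega^2)$. Then the subsheaf of $\Omega^1_X$ generated by $D$ is
locally free, and its determinant is $\cO_X(K_X-C)$ for a cycle $C$ with
$E\le C\le Z$. We have
\[
D\wedge D=H^0(X,\cO_X(K_X-C))\supset\m\omega,
\qquad \fone=\gone=1+K_XC.
\]
In particular, $1+K_XE\le\gone\le e-1$, and $\gone=1$ if and only if $(V,o)$ is a
rational double point.
\end{thm}

In Section 5 we derive closed formulas. Let $E_i$ be the components of $E$, let
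$b_i=-E_i^2$, and let $t_i$ be the number of other components meeting $E_i$. The
cycle $Z$ is called \emph{almost reduced} if it has coefficient $1$ on each $E_i$
with $b_i\ge3$.

\begin{thm}[see Theorems \ref{t:max} and \ref{t:two}]\label{Main2}
Assume that $(V,o)$ is rational.
\begin{enumerate}
\item If $Z$ is almost reduced or $(V,o)$ is weighted homogeneous, then
$\gone=e-1$.
\item If $Z\le2E$, then
\[
\gone=1+\sum_i(b_i-2)+\sum_{t_i>b_i}(b_i-2).
\]
\end{enumerate}
\end{thm}

In Section 6 we show that $e-1-\gone$ can be arbitrarily large. We also show that
no formula in terms of the graph alone is possible once a coefficient $3$ is
allowed in $Z$.

\begin{thm}[see Theorem \ref{t:nontop}]\label{Main3}
There are two rational singularities of multiplicity $4$ with the same resolution
graph, one with $\gone=3$ and the other with $\gone=2$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
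\section{Cycles and vector bundles on the minimal resolution}

This section fixes notation and records the properties of rational singularities
that we need. From now on $(V,o)$ is rational.

\begin{nota}
(1) For a coherent sheaf $\cF$ on $X$ we write $H^p(\cF)$ for the stalk
$(R^p\pi_*\cF)_o$. Thus $H^1(\cO_X)=0$. Since $H^2$ is always zero, the vanishing
of $H^1$ passes to quotient sheaves.

(2) The divisor $E=\sum E_i$ is a tree of smooth rational curves with normal
crossings. We put $K=K_X$, so that $KE_i=b_i-2\ge0$. The line bundle of degree
$a$ on $E_i$ is written $\cO_{E_i}(a)$, or just $\cO(a)$.

(3) We call $E_i$ a \emph{node} if $t_i\ge3$. It is a \emph{bad node} if
$t_i>b_i$. The remaining nodes are \emph{good}.

(4) The fundamental cycle $Z=\sum z_iE_i$ is the least cycle $Z>0$ with
$ZE_i\le0$ for all $i$. For a cycle $Y>0$ we put $\chi(Y)=\chi(\cO_Y)$.
\end{nota}

By the Riemann--Roch theorem,
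\begin{equation}\label{eq:chi}
\chi(Y+E_i)=\chi(Y)+1-YE_i.
\end{equation}

\begin{prop}\label{p:known}
The following hold.
\begin{enumerate}
\item {\rm(\cite{Ar})} We have $\chi(Y)\ge1$ for every cycle $Y>0$, and
$\chi(E)=\chi(Z)=1$. Moreover $\m\cO_X=\cO_X(-Z)$ and $e=-Z^2$. Hence
$\m=H^0(\cO_X(-Z))$ and $KZ=e-2$.
\item {\rm(\cite{La})} If $0<Y\le Z$ and $YE_i>0$, then $Y+E_i\le Z$.
\item {\rm(\cite{La} for $p=2$, \cite{SS} for $p=1$)} We have
$H^0(X,\Omega^p)=H^0(U,\Omega^p)$ for $p=1,2$. In particular $\fone=\gone$.
\end{enumerate}
\end{prop}

Suppose that $0<Y\le Z$ and $\chi(Y)=1$. If we repeatedly add a component that
has positive intersection with the current cycle, we arrive at $Z$. This is
Laufer's \emph{computation sequence} from $Y$. By \eqref{eq:chi} and Proposition
\ref{p:known} (1), each of these positive intersection numbers equals $1$.

The next two lemmas are of a standard kind; compare \cite{Li}, \cite{AV} and
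\cite{Es}. We give the short proofs. A sheaf is called \emph{generated} if it is
generated by its global sections.

\begin{lem}\label{l:nef}
Let $\cF$ be a vector bundle on $X$ such that no $\cF|_{E_i}$ has a summand of
negative degree. Then $\cF$ is generated and $H^1(\cF)=0$.
\end{lem}

\begin{proof}
Fix $j$, and take a computation sequence $Y_1=E_j,\dots,Y_s=Z$. Consider the
infinite sequence of cycles
\[
0,\ Y_1,\dots,Y_s,\ Z+Y_1,\dots,Z+Y_s,\ 2Z+Y_1,\dots.
\]
Consecutive terms $Y$ and $Y+E_i$ satisfy $YE_i\le1$. So the summands of
$\cF(-Y)|_{E_i}$ have degree at least $-1$, and this sheaf has no $H^1$. The
theorem on formal functions gives $H^1(\cF)=H^1(\cF(-E_j))=0$. Hence every
section of the generated bundle $\cF|_{E_j}$ lifts to $X$. Since $j$ is
arbitrary, $\cF$ is generated.
\end{proof}

\begin{lem}\label{l:mult}
If $\cF$ and $\cF'$ are generated vector bundles on $X$, then
$H^0(\cF)\otimes H^0(\cF')\to H^0(\cF\otimes\cF')$ is surjective. If $\cF$ has
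rank two, then $H^0(\cF)\wedge H^0(\cF)=H^0(\det\cF)$.
\end{lem}

\begin{proof}
Generators of the $A$-module $H^0(\cF)$ define an exact sequence
\[
0\to\cN\to\cO_X^r\to\cF\to0
\]
with $H^1(\cN)=0$. The sheaf $\cN\otimes\cF'$ is a quotient of a finite sum of
copies of $\cN$, so $H^1(\cN\otimes\cF')=0$. Tensoring the sequence with $\cF'$
proves the first claim. The second follows because $\det\cF$ is a direct summand
of $\cF\otimes\cF$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wedge products of $1$-forms}

Our aim in this section is to represent $D\wedge D$ by a cycle, where
$D=H^0(\Omega^1_X)$. In rank one, Maeda, Okuma, Watanabe and Yoshida
\cite[Lemma 3.3 and Theorem 3.4]{MOWY} compute trace ideals by removing a fixed
part with a computation sequence and then multiplying sections. We use a rank two
version of that procedure, with elementary modifications in place of the removal
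of fixed components.

Put $\cG=\Omega^1_X(\log E)(-E)\subset\Omega^1_X$, so that
$\det\cG=\cO_X(K-E)$. The residue along $E_i$ gives an exact sequence
\begin{equation}\label{eq:res}
0\to\cO(t_i-2)\to\Omega^1_X(\log E)|_{E_i}\xrightarrow{\ \res_i\ }\cO\to0,
\end{equation}
whose first term consists of the $1$-forms on $E_i$ with at most simple poles at
the double points of $E$. After twisting we get
\begin{equation}\label{eq:G}
0\to\cO(b_i-2)\to\cG|_{E_i}\to\cO(b_i-t_i)\to0.
\end{equation}
Both sequences split when $t_i\ge1$. The following fact is known (cf.\
\cite{Wa}).

\begin{lem}\label{l:G}
We have $H^0(\cG)=D$ and $H^1(\cG)=0$.
\end{lem}

\begin{proof}
The quotient $\Omega^1_X/\cG=\bigoplus\Omega^1_{E_i}$ has no sections, which gives
the first equality. For the second, we check that
\[
0\to\cO_X(-E)\xrightarrow{\ d\ }\cG\xrightarrow{\ d\ }\Omega^2_X\to0
\]
is exact at each point $p\in E$. A closed germ in $\cG$ can be written as $dh$
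with $h(p)=0$. Its pull-back to each branch of $E$ is zero, so $h$ vanishes on
$E$. Next choose coordinates in which $E$ is given by $x=0$ or by $xy=0$. Then
$h\,dx\wedge dy$ is the differential of $\bigl(\int_0^xh\,dx\bigr)dy$, which is a
multiple of $x\,dy\in\cG$. This proves exactness.

Now $H^1(\cO_X(-E))=0$, because $H^1(\cO_X)=0$ and $H^0(\cO_E)=\C$. Also
$H^1(\Omega^2_X)=0$ by Lemma \ref{l:nef}. Since $H^p$ is the cohomology of the
sheaf-theoretic restriction to $E$, we obtain $H^1(\cG)=0$.
\end{proof}

Let $\cD\subset\cG$ be the subsheaf generated by $D$. It agrees with $\Omega^1_X$
away from $E$.

\begin{defn}
A coherent sheaf $\cF$ with $\cD\subset\cF\subset\cG$ is \emph{admissible} if
$H^1(\cF)=0$. If $\cF$ is admissible and locally free, a \emph{step from $\cF$
along $E_i$} is an inclusion $\cF\supset\cF'$ with $\cF/\cF'\cong\cO_{E_i}(-1)$. A
\emph{descending sequence} is a chain of steps
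$\cG=\cF_0\supset\cF_1\supset\dots\supset\cF_m$.
\end{defn}

Every admissible sheaf has $H^0(\cF)=D$. Since $\cO_{E_i}(-1)$ has no cohomology,
the result $\cF'$ of a step is again admissible. It is locally free, with
$\det\cF'=(\det\cF)(-E_i)$.

\begin{lem}\label{l:adm}
The following hold.
\begin{enumerate}
\item If $\cF$ is admissible and locally free, then the summands of $\cF|_{E_i}$
have degrees between $-1$ and $b_i-1$.
\item Descending sequences have bounded length, and every maximal one ends at
$\cD$.
\item Every admissible sheaf is the last term of a descending sequence. In
particular it is locally free.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The lower bound follows from $H^1(\cF|_{E_i})=0$. By Proposition
\ref{p:known} (3), we have $H^0(\cF(E_i))\subset H^0(U,\Omega^1)=H^0(\cF)$. As
$H^1(\cF)=0$, this gives $H^0(\cF(E_i)|_{E_i})=0$, which is the upper bound.

(2) Choose $\alpha,\beta\in D$ with $\alpha\wedge\beta\ne0$. This form is a
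section of every $\det\cF_k$, so its vanishing orders along $E$ bound the length.
If there is no step from $\cF_m$, then by (1) no $\cF_m|_{E_i}$ has a negative
summand. By Lemma \ref{l:nef}, $\cF_m$ is then generated by $H^0(\cF_m)=D$.

(3) Let $\cF$ be admissible, and take a descending sequence with $\cF_m=\cD$. The
sheaves $\cF+\cF_k$ descend from $\cG$ to $\cF$. They are admissible, being
quotients of $\cF\oplus\cF_k$. Hence $(\cF+\cF_k)/(\cF+\cF_{k+1})$ has no nonzero
sections. It is also a quotient of $\cF_k/\cF_{k+1}\cong\cO_{E_i}(-1)$. A nonzero
proper quotient of this line bundle has finite support, and so has sections.
Therefore each inclusion is an equality or a step.
\end{proof}

For an admissible sheaf $\cF$ we define a cycle $C(\cF)\ge E$ by
\[
\det\cF=\cO_X(K-C(\cF))\subset\Omega^2_X.
\]
A step along $E_i$ adds $E_i$ to this cycle. We put $C=C(\cD)$.

\begin{thm}\label{t:rep}
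Starting from $\cG$, perform steps in any order until none is possible, and let
$E_{i_1},\dots,E_{i_m}$ be the curves along which they are made. Then
$C=E+E_{i_1}+\dots+E_{i_m}$, the sheaf $\cO_X(K-C)$ is generated, and
\[
D\wedge D=H^0(\cO_X(K-C)),\qquad \fone=\gone=\chi(C)+KC.
\]
\end{thm}

\begin{proof}
The expression for $C$ follows from Lemma \ref{l:adm} (2). Since $\cD$ is a
generated vector bundle, its determinant is generated, and Lemma \ref{l:mult}
identifies $D\wedge D$. By Lemma \ref{l:nef}, neither $\cO_X(K)$ nor $\cO_X(K-C)$
has $H^1$. Thus $\gone=\chi(\cO_C(K))=\chi(C)+KC$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with the fundamental cycle}

We now show that the cycles $C(\cF_k)$ of a descending sequence form the
beginning of a computation sequence from $E$. If there is a step from $\cF$ along
$E_i$, then Lemma \ref{l:adm} (1) and a count of degrees give
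\begin{equation}\label{eq:split}
\cF|_{E_i}\cong\cO(b_i-1-C(\cF)E_i)\oplus\cO(-1),\qquad C(\cF)E_i\ge0.
\end{equation}
We call the step \emph{regular} if $C(\cF)E_i=1$. The goal is to prove that every
step is regular.

Suppose that $t_i\ge1$. A line subbundle of $\cG|_{E_i}$ of the largest possible
degree will be called \emph{maximal}. By \eqref{eq:G}, this degree is $b_i-1$ if
$t_i=1$, and $b_i-2$ if $t_i\ge2$. Any nonzero map from a line bundle of this
degree to $\cG|_{E_i}$ is an isomorphism onto a maximal subbundle.

Our first lemma is a residue argument in the spirit of the Camacho--Sad index
theorem \cite{CS}.

\begin{lem}\label{l:path}
Let $F_0,\dots,F_{r+1}$, with $r\ge0$, be distinct components of $E$ forming a
path, and put $p_k=F_k\cap F_{k+1}$. Assume that $F_1,\dots,F_r$ have valence $2$
in the resolution graph and that $F_0$ and $F_{r+1}$ do not. Then there are no
maximal subbundles $L_k\subset\cG|_{F_k}$ such that $L_k$ and $L_{k+1}$ have the
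same fiber at $p_k$ for all $0\le k\le r$.
\end{lem}

\begin{proof}
Suppose that they exist, and put
$L_k'=L_k\otimes\cO_X(E)\subset\Omega^1_X(\log E)|_{F_k}$. By \eqref{eq:res},
$L'_k$ is the kernel of the residue map if $F_k$ is a node, and it is a trivial
bundle otherwise. Going along the path, choose nonzero vectors
$s(p_k)\in L'_k(p_k)$ and, for each $F_k$ which is not a node, a generating
section $s_k$ of $L'_k$ that takes these values at the double points on $F_k$.

Let $\rho_k\in\C$ be the residue of $s_k$ along $F_k$, and put $\rho_k=0$ if $F_k$
is a node. If $x$ and $y$ are local equations of $F_k$ and $F_{k+1}$ at $p_k$,
then
\begin{equation}\label{eq:sp}
s(p_k)=\rho_k\frac{dx}{x}+\rho_{k+1}\frac{dy}{y}.
\end{equation}
Put $R=\sum\rho_kF_k$.

Suppose that $F_k$ is not a node. Take a meromorphic function $h$ on $X$ of order
one along $F_k$. Then $s_k-\rho_k\,dh/h$ is a meromorphic $1$-form on the curve
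$F_k$. The sum of its residues is
\[
(R-\rho_kF_k)F_k-\rho_k(\di h-F_k)F_k=RF_k,
\]
because $\di h\cdot F_k=0$. Hence $RF_k=0$. So $R$ is orthogonal to every
component of its support. The intersection form is negative definite, and
therefore $R=0$. By \eqref{eq:sp} this contradicts $s(p_0)\ne0$.
\end{proof}

We say that a descending sequence \emph{uses} $E_i$ if one of its steps is along
$E_i$. For a sequence ending at $\cF$, the union of the curves used is
$\Supp(C(\cF)-E)$.

\begin{lem}\label{l:used}
Let $\cG=\cF_0\supset\dots\supset\cF_m$ be a descending sequence.
\begin{enumerate}
\item Every connected component of $\Supp(C(\cF_m)-E)$ contains a bad node.
\item Assume that all steps are regular. Then each used curve $E_i$ with
$t_i\ge2$ carries a maximal subbundle $L_i\subset\cG|_{E_i}$ which contains the
image of $\cF_m$. These subbundles can be chosen so that $L_i(p)=L_j(p)$ whenever
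two such curves $E_i$ and $E_j$ meet at $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\cF_k\supset\cF_{k+1}$ be the first step along a curve $E_i$ of the given
connected component. Then $\cF_k=\cG$ near $E_i$, so $\cO(-1)$ is a quotient of
$\cG|_{E_i}$. By \eqref{eq:G}, $t_i=b_i+1$.

(2) Let $\cF_k\supset\cF_{k+1}$ be the first step along $E_i$. The map
\[
\cF_k|_{E_i}\cong\cO(b_i-2)\oplus\cO(-1)\longrightarrow\cG|_{E_i}
\]
is generically an isomorphism. It therefore sends $\cO(b_i-2)$ isomorphically
onto a maximal subbundle $L_i$. The image of $\cF_{k+1}$ in $\cF_k|_{E_i}$ is this
summand. So its image in $\cG|_{E_i}$ is exactly $L_i$, and all later terms map
into $L_i$.

Suppose that $E_j$ meets $E_i$ at $p$ and is first used earlier than $E_i$. Then
$\cF_{k+1}$ maps into $L_j$. Its image in the fiber $\cG(p)$ is the line $L_i(p)$,
and hence $L_i(p)=L_j(p)$.
\end{proof}

\begin{prop}\label{p:regular}
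Every step from an admissible sheaf is regular.
\end{prop}

\begin{proof}
Let $\cF$ be admissible, with a step along $E_i$. We use induction on the sum $m$
of the coefficients of $C(\cF)-E$. By Lemma \ref{l:adm} (3) there is a descending
sequence of length $m$ ending at $\cF$. Its steps are regular by induction, so
$\chi(C(\cF))=\chi(E)=1$ by \eqref{eq:chi}. Since $\chi(C(\cF)+E_i)\ge1$, we get
$C(\cF)E_i\le1$.

In view of \eqref{eq:split}, it remains to exclude the case
\[
C(\cF)E_i=0,\qquad \cF|_{E_i}\cong\cO(b_i-1)\oplus\cO(-1).
\]
Assume that it occurs. Let $\varphi\colon\cO(b_i-1)\to\cG|_{E_i}$ be the map
induced on the first summand by $\cF\subset\cG$.

\medskip\noindent
{\bf Case 1.} The map $\varphi$ is zero.

We have $\cF(E_i)/\cF\cong\cO(-1)\oplus\cO(-1-b_i)$. Let $\cF^+\subset\cF(E_i)$ be
the inverse image of the first summand. Since $\varphi=0$, the image of $\cF^+$ in
$\cG(E_i)/\cG$ is zero, that is, $\cF^+\subset\cG$. As
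$\cF^+/\cF\cong\cO_{E_i}(-1)$, the sheaf $\cF^+$ is admissible, and
$\cF^+\supset\cF$ is a step along $E_i$. This step is regular by induction. But
\[
C(\cF^+)E_i=(C(\cF)-E_i)E_i=b_i\ge2,
\]
a contradiction.

\medskip\noindent
{\bf Case 2.} The map $\varphi$ is not zero.

Then $t_i\le1$ by \eqref{eq:G}. Append the given step to the sequence ending at
$\cF$, and apply Lemma \ref{l:used} (1). We find a path of used curves from $E_i$
to a node, and we stop it at the first node. In particular $t_i=1$, so $\varphi$
is an isomorphism onto a maximal subbundle $L_i$.

The other curves of the path have valence at least $2$ and are used by the
sequence ending at $\cF$. By Lemma \ref{l:used} (2) they carry maximal subbundles
which agree at the double points and contain the image of $\cF$. Let $E_j$ be the
neighbor of $E_i$, and let $p=E_i\cap E_j$. The line $L_i(p)$ lies in the image of
$\cF$, so it equals $L_j(p)$. This contradicts Lemma \ref{l:path}.
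\end{proof}

We can now prove Theorem \ref{Main1}, with sharper bounds.

\begin{thm}\label{t:main}
The following hold.
\begin{enumerate}
\item We have $E\le C\le Z$ and $\chi(C)=1$. Hence $\fone=\gone=1+KC$ and
$\m\omega\subset D\wedge D$.
\item Each connected component of $\Supp(C-E)$ contains exactly one node. The
nodes which occur are precisely the bad nodes.
\item We have
\[
1+KE+\sum_{E_i\ \mathrm{bad}}(b_i-2)\ \le\ \gone\ \le\
e-1-\sum_{E_i\ \mathrm{good}}(b_i-2)(z_i-1),
\]
where the sums run over the bad nodes and the good nodes, respectively.
\item We have $\gone=1$ if and only if $(V,o)$ is a rational double point.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition \ref{p:regular}, $C$ occurs in a computation sequence from $E$.
Thus $C\le Z$ and $\chi(C)=1$, and Theorem \ref{t:rep} gives the value of $\gone$.
Moreover $\m\omega\subset H^0(\cO_X(K-Z))\subset H^0(\cO_X(K-C))$.

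(2) Each connected component contains a bad node by Lemma \ref{l:used} (1). If one
contained two nodes, it would contain a path joining two nodes through curves of
valence $2$. Lemmas \ref{l:used} (2) and \ref{l:path} rule this out.

Suppose that a bad node $E_i$ is not in the support. Then
$\cD|_{E_i}\to\cG|_{E_i}$ is generically an isomorphism. By \eqref{eq:G} we get a
nonzero map from a generated sheaf to the negative line bundle $\cO(b_i-t_i)$,
which is impossible.

(3) By (1) and (2), the coefficient of $E_i$ in $C$ lies between $1$ and $z_i$, is
at least $2$ at a bad node, and equals $1$ at a good node. Now use
$KE_i=b_i-2\ge0$ and $KZ=e-2$.

(4) Since $C\ge E$, we have $KC=0$ exactly when all $b_i$ equal $2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closed formulas}

We first describe when $\gone$ takes its largest possible value. Let $\mu(D)$ be
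the minimal number of generators of the $A$-module $D$.

\begin{prop}\label{p:crit}
We have $\mu(D)=e-CZ\le2e$, and the following conditions are equivalent.
\begin{enumerate}
\item $\gone=e-1$.
\item $D\wedge D=\m\omega$.
\item $C=Z$.
\item $\mu(D)=2e$.
\end{enumerate}
\end{prop}

\begin{proof}
For a generated vector bundle $\cF$, Lemmas \ref{l:mult} and \ref{l:nef} give
\[
\m H^0(\cF)=H^0(\cF(-Z)),\qquad \dim H^0(\cF)/\m H^0(\cF)=\chi(\cF|_Z).
\]
Take $\cF=\Omega^2_X$. Then $\m\omega=H^0(\cO_X(K-Z))$ has codimension $e-1$ in
$\omega$. Since $\m\omega\subset D\wedge D$, conditions (1) and (2) are
equivalent. Conditions (2) and (3) are equivalent because $\cO_X(K-C)$ and
$\cO_X(K-Z)$ are both generated.

Now take $\cF=\cD$. We get
\[
\mu(D)=2+(K-C)Z=e-CZ=2e+(Z-C)Z\le2e.
\]
So (3) implies (4). If $C\ne Z$, let $E_i$ be the last curve added in a
computation sequence from $C$. Then $E_i\le Z-C$ and $ZE_i=1-b_i<0$. Hence
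$(Z-C)Z<0$, and (4) fails.
\end{proof}

\begin{thm}\label{t:max}
If $Z$ is almost reduced, or if $(V,o)$ is weighted homogeneous, then
$\fone=\gone=e-1$. In particular this holds for all quotient singularities, and
$\fone=\gone=2$ for all rational triple points.
\end{thm}

\begin{proof}
If $Z$ is almost reduced, then $KE=KZ$, and so $KC=e-2$. For a triple point,
$KZ=1$ forces $Z$ to be almost reduced.

Let $(V,o)$ be weighted homogeneous. As in the study of $D$ in \cite{Be}, we use
contraction with the Euler field $\theta$. The $\C^*$-action lifts to $X$ and
preserves $E$, so we have a map $\iota_\theta\colon\cG\to\cO_X(-E)$. It is
surjective at a general point of each $E_i$. Indeed, either $\theta$ is nonzero
there, or $E_i$ is fixed pointwise and $\theta=ax\partial_x$ in linearizing
coordinates, where $a\ne0$ and $x$ is a local equation of $E_i$.

At such a point, choose a local basis $\gamma_1,\gamma_2$ of $\cG$ with
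$\iota_\theta\gamma_1=0$ and $\iota_\theta\gamma_2=x$. We have
\[
\iota_\theta D\subset H^0(\cO_X(-E))=\m=H^0(\cO_X(-Z)).
\]
Hence $\cD\subset\cO_X\gamma_1+\cO_Xx^{z_i-1}\gamma_2$ locally. Taking
determinants gives $C\ge Z$, and so $C=Z$.
\end{proof}

The lower bound in Theorem \ref{t:main} (3) is attained in the following case.

\begin{thm}\label{t:two}
If $Z\le2E$, then
\[
\fone=\gone=1+\sum_i(b_i-2)+\sum_{t_i>b_i}(b_i-2).
\]
\end{thm}

\begin{proof}
Since $C\le2E$, a maximal descending sequence uses each curve at most once. By
Theorem \ref{t:main} (1) and (2), it is enough to show that it uses no curve $E_i$
with $t_i\le2$ and $b_i\ge3$.

Suppose that it does, and let $n$ be the number of neighbors of $E_i$ that were
used before. Regularity of the step gives $1=t_i-b_i+n$, so $n\ge2$. As $E$ is a
tree, these neighbors lie in different connected components of the union of the
curves used so far. Each of these components contains a node by Lemma
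\ref{l:used} (1). They are joined by $E_i$, which contradicts Theorem
\ref{t:main} (2).
\end{proof}

The next example can be checked without any of the results above.

\begin{ex}\label{ex:cone}
Let $V$ be the quotient of $\C^2$ by the scalar action of the $n$-th roots of
unity, so that $e=n$. Give $x$, $y$, $dx$ and $dy$ degree one. Invariant $1$-forms
have degree at least $n$, so their wedge products have degree at least $2n$. The
invariant forms
\[
x^ay^{n-2-a}\,dx\wedge dy\qquad(0\le a\le n-2)
\]
have degree $n$, and are therefore independent modulo $D\wedge D$. Thus
$\gone\ge n-1$. For $n=3$ this is both a cyclic quotient singularity and a
rational triple point, and $\gone\ne1$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singularities with $\gone<e-1$}

A maximal descending sequence may stop before $Z$ is reached. This can be caused
by the graph, or by the analytic structure. We give an example of each.

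\begin{ex}
Let $m\ge3$. Take a curve $E_0$ with $E_0^2=-(2m-1)$ which meets $(-2)$-curves
$E_1,\dots,E_m$, and attach two further $(-2)$-curves to each $E_j$ with $j\ge1$.
A computation sequence from $E$ adds $E_1,\dots,E_m$ and then $E_0$, each with
intersection number $1$. So $Z=E+E_0+\dots+E_m$ and $\chi(Z)=1$. By Artin's
criterion \cite{Ar} every singularity with this graph is rational, and
$e=2+KZ=4m-4$. Theorem \ref{t:two} gives
\[
\gone=2m-2=e/2.
\]
\end{ex}

For $\varepsilon\in\C$, let $W_\varepsilon\subset(\C^3,0)$ be the hypersurface
defined by
\[
f_\varepsilon=x^3+y^3+z^5+\varepsilon xyz^3.
\]
Give $x,y,z$ the weights $5,5,3$. Then $f_0$ has weight $15$ and $xyz^3$ has
weight $19$, so $W_\varepsilon$ has an isolated singularity. Let $H$ be the cyclic
group of order $12$ generated by
\[
\tau=\operatorname{diag}(\sqrt{-1},\sqrt{-1},-\sqrt{-1}),\qquad
\kappa=\operatorname{diag}(\zeta,\zeta^2,1),
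\]
where $\zeta$ is a primitive cube root of unity. The element $\tau$ multiplies a
monomial of weight $d$ by $(\sqrt{-1})^d$. The group $H$ preserves
$W_\varepsilon$. It acts freely on $W_\varepsilon\setminus\{0\}$, because
$\tau^2=-1$ and $\kappa$ fixes only the $z$-axis. Put
$V_\varepsilon=W_\varepsilon/H$.

\begin{thm}\label{t:nontop}
The singularities $V_0$ and $V_1$ are rational of multiplicity $4$ and have the
same resolution graph. We have $\gone(V_0)=3$ and $\gone(V_1)=2$.
\end{thm}

\begin{proof}
We first find the graph. On $W_0$, the invariant rational functions of weight zero
form the field $\C(s)$, where $s=x^3/z^5$. The function $T=xy/z^2$ is invariant of
weight $4$. The loci $x=0$, $y=0$, $z=0$ lie over the points $P_1,P_2,P_3$ of
$\PP^1$ given by $s=0,-1,\infty$, with multiplicities $3,3,5$. Along them $T$ has
orders $1,1,-2$. So the graded ring of $V_0$ is
\[
\bigoplus_{k\ge0}H^0(\PP^1,\cO(\lfloor k\Delta\rfloor))T^k,\qquad
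\Delta=(P_1+P_2)-\tfrac23P_1-\tfrac23P_2-\tfrac25P_3.
\]
By \cite{Pi}, the graph has a central $(-2)$-curve and three branches, given by
the continued fractions $3/2=[2,2]$, $3/2=[2,2]$ and $5/2=[3,2]$. This graph also
appears in \cite[Example 5.4]{MOWY}. The cycle $Z$ has coefficient $3$ at the
center and coefficients $2,1$ along each branch. Hence $Z^2=-4$, $KZ=2$ and
$\chi(Z)=1$. So the graph is that of a rational singularity with $e=4$.

The graph does not depend on $\varepsilon$. To see this, take the weighted blow-up
with weights $(5,5,3)$. In each orbifold chart, with exceptional divisor $u=0$,
the strict transform of $W_\varepsilon$ is smooth and transverse to $u=0$, and
$\varepsilon$ occurs only in a term divisible by $u^4$. Thus the exceptional
curve, its normal bundle, the stabilizers of its points and their tangent
representations are independent of $\varepsilon$. These data determine the graph
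of $V_\varepsilon$.

Theorem \ref{t:max} now gives $\gone(V_0)=3$, and Theorem \ref{t:main} gives
$2\le\gone(V_1)\le3$. By Proposition \ref{p:crit}, it remains to find a wedge
product on $V_1$ which is not in $\m\omega$.

Write $f=f_1$. Forms on the punctured germ of $V_1$ are the $H$-invariant forms on
$W_1\setminus\{0\}$. There $\sigma=dx\wedge dy/f_z$ generates $\Omega^2$, and it
is fixed by $\kappa$ and negated by $\tau$. We call a function or a vector field
\emph{odd} if it transforms in the same way. Then $\omega$ consists of the forms
$h\sigma$ with $h$ odd. The odd monomial of least weight is $z^2$, and the
nonconstant invariant monomial of least weight is $z^4$. Therefore
\begin{equation}\label{eq:momega}
h\sigma\in\m\omega\ \Longrightarrow\
h=cz^6+(\text{terms of weight}>18)\quad\text{for some }c\in\C.
\end{equation}

Let $\theta=5x\partial_x+5y\partial_y+3z\partial_z$, so that
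$\theta f=15f+4xyz^3$. The vector fields $v_1=xyz\,\partial_z$,
$v_2=y^2z^3\partial_x$ and $v_3=yz^6\partial_y$ are odd, and
\begin{gather*}
v_1f=5xyz^5+3x^2y^2z^3,\qquad v_2f=3x^2y^2z^3+y^3z^6,\\
v_3f=3y^3z^6+xyz^9.
\end{gather*}
Put
\[
w_1=\frac{3v_1-3v_2+v_3}{15+z^4},\qquad w_2=\frac{3v_2-v_3+z^4w_1}{9}.
\]
Then $w_1f=xyz^5$ and $w_2f=x^2y^2z^3$. So the odd vector fields
\[
\xi_1=z^2\theta-4w_1,\qquad \xi_2=xy\,\theta-4w_2
\]
satisfy $\xi_1f=15z^2f$ and $\xi_2f=15xyf$, and they are tangent to $W_1$. Hence
$\iota_{\xi_1}\sigma$ and $\iota_{\xi_2}\sigma$ belong to $D$. Their wedge product
is $h\sigma$, where $h=\sigma(\xi_1,\xi_2)$.

Let $O(d)$ stand for terms of weight at least $d$. We have
\begin{align*}
\xi_1(x)&=5xz^2+O(19),&\xi_1(y)&=5yz^2+O(23),\\
\xi_2(x)&=5x^2y-\tfrac43y^2z^3+O(23),&\xi_2(y)&=5xy^2+O(23).
\end{align*}
It follows that, on $W_1$,
\[
hf_z=\xi_1(x)\xi_2(y)-\xi_1(y)\xi_2(x)=\tfrac{20}{3}y^3z^5+O(34).
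\]
The associated graded ring of $\cO_{W_1,0}$ for the weight filtration is the
domain $\C[x,y,z]/(f_0)$, and the initial form of $f_z$ is $5z^4$. So the initial
form of $h$ is $\frac43y^3z$. It has weight $18$ and is not a multiple of $z^6$
modulo $f_0$. By \eqref{eq:momega}, $h\sigma\notin\m\omega$.
\end{proof}

In this example both bounds of Theorem \ref{t:main} (3) are attained on a single
graph. We do not know the answer to the following question in general.

\begin{quest}
Given the graph of a rational singularity, which cycles $C$ occur as the analytic
structure varies?
\end{quest}

\end{document}
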